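\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\pgl}{\mathrm{PGL}}

\begin{document}

\title[Rational Functions of Degree Three]{A Short Proof of the Classification of Rational Functions of Degree Three over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Peng, Qiang and Zhao recently classified the rational functions of degree three over a finite field of odd order, up to composition on both sides with functions of degree one. Their proof uses a formula for the number of equivalence classes, the Hasse--Weil bound and computer calculations. We prove the full classification, with the same representatives and invariants, without any of these. The argument rests on the normal form $X^2(X+\nu)/(X+1)$ and its symmetry $X\mapsto\nu/X$. The parameter $\nu$ is a complete invariant in the difficult case, uniformly in all odd characteristics.
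\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q$ be a power of an odd prime $p$. Two rational functions $f,g\in\F_q(X)$ are \emph{equivalent}, written $f\sim g$, when $g=\psi\circ f\circ\phi$ with $\psi,\phi$ in the group $\pgl(2,\F_q)$ of functions of degree one. This paper concerns the equivalence classes in degree three.

Ferraguti and Micheli \cite{FM} found the classes that permute $\PP(\F_q)$. Mattarei and Pizzato \cite{MP} found those with at most three ramification points, and they settled characteristic two. Hou \cite{Hou25} counted the classes in every degree. The classification for odd $q$ was then completed by Hou, Peng, Qiang and Zhao \cite{HPQZ}. They sort the functions of degree three by the induced map on $\PP(\F_q)$:
\begin{itemize}
\item[(I)] the map is a permutation;
\item[(II)] some point has exactly two preimages;
\item[(III)] neither holds, so that some point has three preimages.
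\end{itemize}
For $s,t\in\F_q$ with $t(1+s+t)\ne0$, put
\[
f_{s,t}=\frac{X^3+sX+t}{X(X-1)},\qquad \theta=\frac{s^3}{t(1+s+t)}.
\]
The numerator of $f_{s,t}'$ is $G_{s,t}=X^4-2X^3-sX^2-2tX+t$. For a factor $X^2+a_1X+a_0$ of $G_{s,t}$, put
\[
M(a_0,a_1)=\frac{(a_1^2-4a_0)(2+2a_0+a_1)}{a_1(2+a_1)(2a_0+a_1)}.
\]
Fix any nonsquare $d\in\F_q$ and any set $\mathcal C$ of representatives of $\F_q^*$ modulo cubes. The classification of \cite{HPQZ}, whose first part is from \cite{FM}, reads as follows.

\begin{thm}\label{main}
Each equivalence class of degree three over $\F_q$ occurs exactly once in the following list.
\begin{itemize}
\item[(i)] Class I is represented by $(X^3+3dX)/(3X^2+d)$ if $q\equiv1\pmod3$, by $X^3$ if $q\equiv2\pmod3$, and by $X^3$ and $X^3-dX$ if $p=3$.

\item[(ii)] Class II is represented by $(X^3+t)/X$, $t\in\mathcal C$, and $(X^3+X^2+t)/X$, $t\in\F_q^*$.

\item[(iii)] Class III consists of the following $q-1$ equivalence classes.
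\begin{itemize}
\item[(a)] The classes of the $f_{s,t}$ with $G_{s,t}$ irreducible over $\F_q$. Here $\theta$ is a complete invariant, and $\theta-27$ ranges over all nonsquares of $\F_q$.
\item[(b)] The classes of the $f_{s,t}$ with $G_{s,t}$ a product of two distinct irreducible quadratics over $\F_q$. Here $\mu^2:=M(a_0,a_1)$ is the same for both factors, is a complete invariant, and ranges over all squares of $\F_q$ other than $0,1,9$.
\item[(c)] The class of $f_{-3,1}$.
\item[(d)] If $p\ge5$, one more class, represented by $f_{3u(u-1),-u^3}$ for any $u\in\F_q$ such that $u^2-u+1$ is a nonsquare. Such $u$ exist.
\end{itemize}
\end{itemize}
In total there are $2q+2$, $2q$ or $2q+1$ classes according as $q\equiv1$, $2$ or $0\pmod3$.
\end{thm}

Items (a) and (b) are Classes III-a and III-b of \cite{HPQZ}, while (c) and (d) together form Classes III-c and III-d. In \cite{HPQZ}, the values of $\theta$ and $\mu^2$ are determined by the Hasse--Weil bound on auxiliary curves for large $q$, and by computer for small $q$. The invariance of $\mu^2$ is checked by computer algebra. Completeness of the invariants is then inferred from the count in \cite{Hou25}; the direct arguments of \cite[\S8]{HPQZ} leave some cases uncovered.

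Two other approaches are relevant. A function of degree three spans a pencil of binary cubics, that is, a line of projective $3$-space. The $\pgl(2,\F_q)$-orbits of generic lines were determined by Kaipa, Patanker and Pradhan \cite{KPP} for $p\ge5$, and separately by Kaipa and Pradhan \cite{KP} for $p=3$. Both papers first classify binary quartic forms and then pass to lines through the Klein quadric. Fan \cite{Fan} uses isogenies to describe the indecomposable functions whose Galois closure has genus one, which include the functions of degree three with four ramification points.

The proof given here is self-contained, and all of its calculations can be done by hand. Any two ramification points of index two are interchanged by a symmetry of the function (Lemma~\ref{key}). This settles Class II at once. It also attaches a cross ratio $\nu$ to each function in Class III that is not equivalent to $f_{-3,1}$. We show that $\nu$ is a bijection from the classes of these functions onto $\F_q\setminus\{0,1\}$, and that
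\[
\theta=\frac{(\nu-3)^3}{\nu-1},\qquad \mu^2=\frac{\nu-9}{\nu-1}.
\]

Several ingredients are borrowed. The normalization that puts two ramification points at $0$ and $\infty$ is used in \cite{MP}, and the normal form for Class II is that of \cite{HPQZ}. The Klein four-group and the Frobenius action on four ramification points appear in \cite{KP} and \cite[\S8]{HPQZ}. The power sum argument in Lemma~\ref{perm} is Hou's \cite{Hou21}. The twisting in Section~\ref{secIII} is standard Galois descent, and Lemma~\ref{lang} is a special case of Lang's theorem \cite{Lang}.

Section~\ref{secR} treats ramification points and the normal form. Sections~\ref{secI}, \ref{secII} and \ref{secIII} prove the three parts of Theorem~\ref{main}, and Section~\ref{secE} gives an example.

We use the following notation. Let $K=\overline\F_q$, and fix $\delta\in K$ with $\delta^2=d$, so that $\delta^q=-\delta$. Let $\sigma$ be the permutation $x\mapsto x^q$ of $\PP(K)$; its fixed points are called \emph{rational}. Applying $\sigma$ to the coefficients of $h\in K(X)$ gives a function $h^\sigma$ with $h^\sigma\circ\sigma=\sigma\circ h$. For nonconstant $f=P/Q\in K(X)$ in lowest terms, let $\mathcal S(f)$ be the $K$-span of $P$ and $Q$. We write $f\approx g$ if $g=\psi\circ f$ for some $\psi\in\pgl(2,K)$, or equivalently if $\mathcal S(f)=\mathcal S(g)$. Two facts let us ignore $\psi$.
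\begin{itemize}
\item[(F1)] If $f,g\in\F_q(X)$ and $g\approx f\circ\phi$ with $\phi\in\pgl(2,\F_q)$, then $f\sim g$. Indeed, $\psi$ is unique, so $\psi^\sigma=\psi$.
\item[(F2)] If $h^\sigma\approx h$, then $h\approx f$ for some $f\in\F_q(X)$. Indeed, the reduced echelon basis of $\mathcal S(h)$ is unique, so $\sigma$ fixes it.
\end{itemize}

\section{Ramification Points}\label{secR}

Let $f=P/Q\in K(X)$ have degree three. Each fiber of $f$ in $\PP(K)$ has three points counted with multiplicity, and the multiplicity of a point in its fiber is its \emph{index}. A point of index $2$ is a \emph{simple} ramification point, and a point of index $3$ is a \emph{total} one. Let $R_f$ be the set of simple ramification points. For $r\in R_f$, let $\hat r$ be the other point in the fiber of $r$.

Suppose that $f\in\F_q(X)$. If two of the three points of a fiber, counted with multiplicity, are rational, then so is the third. Hence
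\begin{equation}\label{II}
f\text{ is in Class II}\iff R_f\text{ contains a rational point}.
\end{equation}

The polynomial $W_f=P'Q-PQ'$ has degree at most $4$. We count $\infty$ as a root of multiplicity $4-\deg W_f$. If $W_f=0$, every point counts as a root of infinite multiplicity.

\begin{lem}\label{wr}
A point of index $e$ has multiplicity $e-1$ in $W_f$, unless $e=p=3$, when its multiplicity is at least $3$. In particular, $R_f$ is the set of simple roots of $W_f$.
\end{lem}

\begin{proof}
A change of basis in $\mathcal S(f)$ scales $W_f$, a translation of $X$ translates it, and $X\mapsto1/X$ replaces it by $-X^4W_f(1/X)$. So we may take the point to be $0$, with $f(0)=0$. If $aX^e$ is the lowest term of $P$, then $W_f\equiv eaQ(0)X^{e-1}\pmod{X^e}$, and $aQ(0)\ne0$.
\end{proof}

A \emph{symmetry} of $f$ is an element $v\in\pgl(2,K)$ with $f\circ v\approx f$. The symmetries form a group. They permute the fibers of $f$ and preserve indices. For $\nu\in K\setminus\{0,1\}$, let
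\[
g_\nu=\frac{X^2(X+\nu)}{X+1}.
\]
Then
\begin{equation}\label{gnu}
g_\nu\Bigl(\frac\nu X\Bigr)=\frac{\nu^3}{g_\nu(X)},\qquad W_{g_\nu}=X\bigl(2X^2+(\nu+3)X+2\nu\bigr).
\end{equation}
The quadratic factor has discriminant $(\nu-1)(\nu-9)$, and its roots have product $\nu$.

\begin{lem}\label{key}
Let $F=\F_q$ or $K$, let $f\in F(X)$ have degree three, and let $r_1,r_2$ be distinct points of $R_f\cap\PP(F)$.
\begin{itemize}
\item[(i)] There is $\phi\in\pgl(2,F)$ with $\phi(0)=r_1$, $\phi(\infty)=r_2$ and $f\circ\phi\approx g_\nu$, where $\nu$ is the cross ratio
\[
\nu(f;r_1,r_2)=\frac{(r_1-\hat r_1)(r_2-\hat r_2)}{(r_1-\hat r_2)(r_2-\hat r_1)}\in F\setminus\{0,1\}.
\]
\item[(ii)] Some symmetry of $f$ in $\pgl(2,F)$ interchanges $r_1$ and $r_2$. If $|R_f|=4$, it also interchanges the other two points of $R_f$.
\item[(iii)] The only symmetry of $f$ that fixes both $r_1$ and $r_2$ is the identity.
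\end{itemize}
\end{lem}

\begin{proof}
Since $2+2>3$, the points $r_1,r_2$ lie in different fibers. Thus $r_1,r_2,\hat r_1,\hat r_2$ are four distinct points of $\PP(F)$. Let $\phi$ send $0,\infty,-1$ to $r_1,r_2,\hat r_2$. By invariance of the cross ratio, $\phi(-\nu)=\hat r_1$. Once $f(r_1)$ and $f(r_2)$ are moved to $0$ and $\infty$, the function $f\circ\phi$ has the same zeros and poles as $g_\nu$. This proves (i). By \eqref{gnu}, the map $\phi\circ(\nu/X)\circ\phi^{-1}$ satisfies (ii). A symmetry fixing $r_1$ and $r_2$ also fixes $\hat r_1$, which gives (iii).
\end{proof}

\section{Class I}\label{secI}

Theorem~\ref{main}(i) follows from the next two lemmas.

\begin{lem}\label{perm}
If $f$ is in Class I, then $R_f=\emptyset$.
\end{lem}

\begin{proof}
Suppose that $R_f\ne\emptyset$. By \eqref{II}, one of the four roots of $W_f$ is not rational. Since $q+1\ge4$, some rational point has index $1$. Move this point and its image to $\infty$. The other two poles are not rational, so they are conjugate. After affine changes over $\F_q$ on both sides,
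\[
f=X+\frac b{X-\delta}+\frac{b'}{X+\delta},\qquad bb'\ne0,
\]
and $f$ permutes $\F_q$.

In what follows, sums run over $x\in\F_q$. The logarithmic derivative of $Y^q-Y$ gives $\sum(x-Y)^{-1}=(Y^q-Y)^{-1}$, and differentiating this gives $\sum(x-Y)^{-2}=(Y^q-Y)^{-2}$. Hence
\[
\sum\frac1{x\pm\delta}=\pm\frac1{2\delta},\qquad
\sum\frac1{(x\pm\delta)^2}=\frac1{4d},\qquad
\sum\frac1{x^2-d}=-\frac1{2d}.
\]
Now $\sum f(x)=\sum x$ forces $b=b'$. So $f=X+bh$, where
\[
h=\frac1{X-\delta}+\frac1{X+\delta}=\frac{2X}{X^2-d},\qquad
\sum xh(x)=-1,\qquad \sum h(x)^2=-\frac1{2d}.
\]
Next, $\sum f(x)^2=\sum x^2$ gives $2b+b^2/(2d)=0$, so $b=-4d$. Thus $f=(X^3-9dX)/(X^2-d)$, and $W_f=(X^2+3d)^2$ has no simple root. This is a contradiction.
\end{proof}

\begin{lem}\label{empty}
The functions of degree three over $\F_q$ with $R_f=\emptyset$ fall into the following distinct equivalence classes: those listed in Theorem~\ref{main}(i), which lie in Class I, and that of $f_{-3,1}$, which lies in Class III.
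\end{lem}

\begin{proof}
Let $p\ge5$. By Lemma~\ref{wr}, $f$ has exactly two total ramification points. They are rational or conjugate, so $\pgl(2,\F_q)$ moves them to $\{0,\infty\}$ or to $\{\pm\delta\}$. Then $\mathcal S(f)$ is spanned by $X^3$ and $1$, or by $(X+\delta)^3$ and $(X-\delta)^3$. By (F1), $f$ is equivalent to $X^3$ or to $h=(X^3+3dX)/(3X^2+d)$. The function $X^3$ is a permutation if and only if $3\nmid q-1$. The map $(X+\delta)/(X-\delta)$ takes $\PP(\F_q)$ onto the group of $(q+1)$th roots of unity and conjugates $h$ to $X^3$. So $h$ is a permutation if and only if $3\nmid q+1$.

Let $p=3$. By Lemma~\ref{wr}, $W_f$ is zero or has only one root, so $f$ has a rational total ramification point. Moving it and its image to $\infty$ gives $f\sim X^3+aX^2-cX$. The derivative $2aX-c$ has no simple root, so $a=0$. Scaling $X$ makes $c\in\{0,1,d\}$. The additive map $X^3-cX$ is a permutation for $c=0,d$, but not for $c=1$. The cases $c=0$ and $c=d$ are inequivalent, since only the first is ramified everywhere.

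For every $p$, then, exactly one class is not in Class I, and it is in Class III by \eqref{II}. It contains $f_{-3,1}$, because this function has three rational poles and $G_{-3,1}=(X^2-X+1)^2$.
\end{proof}

\section{Class II}\label{secII}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $f$ be in Class II. By \eqref{II}, there is a rational point $r\in R_f$. Choose $\phi\in\pgl(2,\F_q)$ with $\phi(\infty)=r$ and $\phi(0)=\hat r$. Once $f(r)$ is moved to $\infty$, the function $f\circ\phi$ has a double pole at $\infty$ and a simple pole at $0$. Hence
\[
f\circ\phi\approx X^2+sX+\frac tX
\]
for a unique pair $(s,t)\in\F_q\times\F_q^*$. Every such pair occurs, again by \eqref{II}.

The other choices of $\phi$ are $\phi(cX)$, $c\in\F_q^*$, and they give the pairs $(s/c,t/c^3)$. If $r'$ is another rational point of $R_f$, Lemma~\ref{key}(ii) gives a symmetry $v\in\pgl(2,\F_q)$ with $v(r)=r'$. Then $v\circ\phi$ is a valid choice for $r'$, and it gives the same pair as $\phi$. So the orbit $\{(s/c,t/c^3):c\in\F_q^*\}$ is a complete invariant of $f$. These orbits are represented, once each, by $(0,t)$, $t\in\mathcal C$, and $(1,t)$, $t\in\F_q^*$.
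\end{proof}

This argument is also valid for even $q$.

\section{Class III}\label{secIII}

\subsection{Overview}
Let $\mathcal F$ be the set of $f\in\F_q(X)$ of degree three such that $R_f$ is nonempty and has no rational point. By \eqref{II} and Lemmas~\ref{perm} and \ref{empty}, Class III is the disjoint union of $\mathcal F$ and the class of $f_{-3,1}$.

Let $f\in\mathcal F$. Then $\sigma$ acts on $R_f$ without fixed points, and a quartic cannot have exactly three simple roots. This leaves three types, labeled as in Theorem~\ref{main}(iii):
\begin{itemize}
\item[(a)] $|R_f|=4$ and $\sigma$ acts as a $4$-cycle;
\item[(b)] $|R_f|=4$ and $\sigma$ acts as a product of two disjoint transpositions;
\item[(d)] $|R_f|=2$ and $\sigma$ acts as a transposition.
\end{itemize}
For $r\in R_f$, put $r^*=\sigma^2(r)$ in type (a), and $r^*=\sigma(r)$ otherwise. The pairs $\{r,r^*\}$ partition $R_f$ and are permuted by $\sigma$. Define
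\[
\nu(f)=\nu(f;r,r^*).
\]
The symmetries in Lemma~\ref{key}(ii) respect this partition and carry $r$ to every other point of $R_f$. So $\nu(f)$ does not depend on $r$. Replacing $r$ by $\sigma(r)$ shows that $\nu(f)^q=\nu(f)$. Thus $\nu(f)\in\F_q\setminus\{0,1\}$. It is invariant under equivalence, because $\pgl(2,\F_q)$ preserves cross ratios and commutes with $\sigma$.

\subsection{The invariant $\nu$}
We write composition of permutations of $\PP(K)$ as juxtaposition.

\begin{lem}\label{lang}
For each $v\in\pgl(2,K)$ there is $\phi\in\pgl(2,K)$ with $\phi^\sigma=\phi v$, that is, with $\phi^{-1}\sigma\phi=v\sigma$.
\end{lem}

\begin{proof}
Write $v=L_1/L_2$ in lowest terms. The polynomial $XL_2(X^q)-L_1(X^q)$ has degree at least $q\ge3$ and is coprime to its derivative $L_2(X^q)$. So $v\sigma$ has three distinct fixed points. Let $\phi$ send them to $0,1,\infty$. For each of these points $z$,
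\[
\phi v(\sigma(z))=\phi(z)=\sigma(\phi(z))=\phi^\sigma(\sigma(z)).
\]
Thus $\phi v$ and $\phi^\sigma$ agree at three points, and so they are equal.
\end{proof}

\begin{thm}\label{nu}
The map $f\mapsto\nu(f)$ induces a bijection from the set of equivalence classes in $\mathcal F$ onto $\F_q\setminus\{0,1\}$. The class with invariant $\nu$ has type (a), (b) or (d) according as $\Delta=(\nu-1)(\nu-9)$ is a nonsquare, a nonzero square or zero.
\end{thm}

\begin{proof}
Fix $\nu\in\F_q\setminus\{0,1\}$ and put $g=g_\nu$. By \eqref{gnu}, $R_g=\{0,\infty\}$ if $\Delta=0$. Otherwise $R_g=\{0,\infty\}\cup\{x,y\}$, where $x,y$ are the roots of a quadratic over $\F_q$ with discriminant $\Delta$. Call these one or two pairs the \emph{blocks}, and let $V$ be the group of symmetries of $g$ that permute the blocks.

An element of $V$ that fixes $0$ also fixes $\infty$, so it is trivial by Lemma~\ref{key}(iii). Hence $|V|\le|R_g|$. By Lemma~\ref{key}(ii), $V$ therefore acts faithfully on $R_g$ as $\{1,(0\ \infty)\}$ if $\Delta=0$, and as the Klein four-group of double transpositions otherwise. Since $g^\sigma=g$ and $\sigma$ preserves each block, $\sigma$ normalizes $V$.

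Call $\tau\in V\sigma$ \emph{admissible} if it has no fixed point in $R_g$ and some power of $\tau$ interchanges $0$ and $\infty$.

\medskip
{\bf Step 1.} The admissible elements form one orbit under conjugation by $V$.

If $\Delta$ is zero or a nonzero square, then $\sigma$ acts trivially on $R_g$. There is then exactly one admissible element, acting as $(0\ \infty)$ or $(0\ \infty)(x\ y)$ respectively. If $\Delta$ is a nonsquare, then $\sigma$ acts as $(x\ y)$, and the four elements of $V\sigma$ act as
\[
(x\ y),\qquad(0\ \infty),\qquad(0\ x\ \infty\ y),\qquad(0\ y\ \infty\ x).
\]
The admissible ones are the two $4$-cycles. They are conjugate under the element $(0\ x)(\infty\ y)$ of $V$.

\medskip
{\bf Step 2.} Existence.

Let $\tau=v\sigma$ be admissible, and take $\phi$ from Lemma~\ref{lang}. Then
\[
(g\circ\phi^{-1})^\sigma=g\circ v^{-1}\circ\phi^{-1}\approx g\circ\phi^{-1}.
\]
By (F2), there is $f\in\F_q(X)$ with $f\circ\phi\approx g$. Since $\phi^{-1}\sigma\phi=\tau$, the map $\phi$ identifies the action of $\tau$ on $R_g$ with that of $\sigma$ on $R_f$. Hence $f\in\mathcal F$ and $\phi(0)^*=\phi(\infty)$, so $\nu(f)=\nu(g;0,\infty)=\nu$. By Step 1, $f$ has the stated type.

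\medskip
{\bf Step 3.} Uniqueness.

Let $f_1\in\mathcal F$ also have invariant $\nu$. By Lemma~\ref{key}(i), there is $\phi_1\in\pgl(2,K)$ with $f_1\circ\phi_1\approx g$ and $\phi_1(0)^*=\phi_1(\infty)$. Put $v_1=\phi_1^{-1}\phi_1^\sigma$. This is a symmetry of $g$, because
\[
g\circ v_1\approx f_1\circ\phi_1^\sigma=(f_1\circ\phi_1)^\sigma\approx g.
\]
The map $\tau_1=v_1\sigma=\phi_1^{-1}\sigma\phi_1$ acts on $R_g$ as $\sigma$ acts on $R_{f_1}$, and the blocks correspond to the pairs $\{r,r^*\}$. So $\tau_1$ permutes the blocks, and hence so does $v_1$. Thus $v_1\in V$, and $\tau_1$ is admissible.

Replacing $\phi_1$ by $\phi_1w$ with $w\in V$ preserves the relation $f_1\circ\phi_1\approx g$ and replaces $\tau_1$ by $w^{-1}\tau_1w$. By Step 1, we may therefore assume that $\tau_1=\tau$. Then $\phi_1\phi^{-1}$ commutes with $\sigma$, so it lies in $\pgl(2,\F_q)$. Since $f\approx f_1\circ\phi_1\phi^{-1}$, (F1) gives $f\sim f_1$.
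\end{proof}

\subsection{The invariants $\theta$ and $\mu^2$}
It remains to express Theorem~\ref{nu} in terms of $s$ and $t$.

\begin{lem}\label{dict}
Let $f_{s,t}\in\mathcal F$, and put $\nu=\nu(f_{s,t})$ and $m=(\nu-9)/(\nu-1)$. Let $r$ be any simple ramification point, and write $(X-r)(X-r^*)=X^2+a_1X+a_0$. Then $M(a_0,a_1)$ is defined, and
\[
M(a_0,a_1)=m,\qquad \theta=\frac{(\nu-3)^3}{\nu-1}=27+\nu^2m.
\]
\end{lem}

\begin{proof}
The fiber of $g_\nu$ over $c\ne0,\infty$ consists of the roots $x_1,x_2,x_3$ of $X^3+\nu X^2-cX-c$. Their elementary symmetric functions are $e_1=-\nu$, $e_2=-c$, $e_3=c$, so
\[
\frac{(x_1+x_2)(x_1+x_3)(x_2+x_3)}{x_1x_2x_3}=\frac{e_1e_2-e_3}{e_3}=\nu-1.
\]
The left side is unchanged when the $x_i$ are scaled by a common factor. If $\phi$ is given by Lemma~\ref{key}(i) for $r,r^*$, then $\phi^{-1}$ is a scalar multiple of $(X-r)/(X-r^*)$. It takes the fiber $\{\infty,0,1\}$ of $f_{s,t}$ to an unramified fiber of $g_\nu$. So we may substitute $1$, $r/r^*$, $(1-r)/(1-r^*)$ for the $x_i$. Put
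\[
A=2+a_1,\qquad B=2a_0+a_1,\qquad C=1+a_0+a_1=(1-r)(1-r^*).
\]
The three pairwise sums are $-a_1/r^*$, $A/(1-r^*)$ and $-B/(r^*(1-r^*))$. Hence
\begin{equation}\label{nu1}
\nu-1=\frac{a_1AB}{a_0C}.
\end{equation}
In particular $a_1AB\ne0$, and
\[
m=1-\frac8{\nu-1}=\frac{a_1AB-8a_0C}{a_1AB}=\frac{(a_1^2-4a_0)(2+2a_0+a_1)}{a_1AB}=M(a_0,a_1).
\]

Next, as in \cite{HPQZ}, write $G_{s,t}=(X^2+a_1X+a_0)(X^2+b_1X+b_0)$ and compare coefficients. This gives
\[
b_1=-A,\qquad t=a_0b_0,\qquad b_0=a_0A/B,\qquad s=a_1A-a_0-b_0.
\]
Let $k=a_0C/B$. Then $a_1A=(\nu-1)k$ by \eqref{nu1}, and $a_0+b_0=2k$ because $A+B=2C$. So $s=(\nu-3)k$. Moreover,
\[
1+s+t=-G_{s,t}(1)=-C(1+b_1+b_0)=a_1C^2/B.
\]
Hence $t(1+s+t)=a_1Ak^2=(\nu-1)k^3$, and $\theta=(\nu-3)^3/(\nu-1)$. Finally, $(\nu-3)^3=27(\nu-1)+\nu^2(\nu-9)$.
\end{proof}

\subsection{Summary of Class III}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Item (c) is contained in Lemma~\ref{empty}. By Theorem~\ref{nu}, there are $q-2$ other classes, namely those in $\mathcal F$. Each of them contains some $f_{s,t}$. Indeed, move a fiber with three rational points to $\{0,1,\infty\}$ and its image to $\infty$, and then normalize the numerator by an affine map.

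Since $W_{f_{s,t}}=G_{s,t}$, Lemma~\ref{wr} shows that the factorizations in items (a) and (b) hold exactly when $f_{s,t}$ lies in $\mathcal F$ and has type (a) or (b), respectively. The map $\nu\mapsto m=(\nu-9)/(\nu-1)$ is a bijection from $\F_q\setminus\{0,1\}$ onto $\F_q\setminus\{1,9\}$, and $m=\Delta/(\nu-1)^2$. By Theorem~\ref{nu}, $m$ is a complete invariant on $\mathcal F$. The types (a), (b), (d) correspond to $m$ being a nonsquare, a nonzero square, or zero.

\medskip
(a) There are $(q-1)/2$ classes of this type, and $\theta-27=\nu^2m$ is a nonsquare for each. So it suffices to show that $\theta$ determines $\nu$. By Lemma~\ref{dict}, $\nu-3$ is a root of $Y^3-\theta Y-2\theta$. If this cubic had two distinct roots in $\F_q$, then $\theta\ne0$ and the cubic would split over $\F_q$. Its discriminant $4\theta^2(\theta-27)$ would then be a square, which it is not.

\medskip
(b) The two irreducible factors of $G_{s,t}$ are the polynomials $(X-r)(X-r^*)$. By Lemma~\ref{dict}, $\mu^2=m$ for both of them, which proves the claim.

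\medskip
(d) This type corresponds to $\nu=9$. So it gives one class if $p\ge5$ and none if $p=3$. A function $f_{s,t}$ of this type has exactly one total ramification point $u$, and $u\in\F_q\setminus\{0,1\}$. The identity $X^3+sX+t-cX(X-1)=(X-u)^3$, with $c=f_{s,t}(u)$, gives $(s,t)=(3u(u-1),-u^3)$. Conversely, for any $u\in\F_q\setminus\{0,1\}$ this pair has $t(1+s+t)=u^3(u-1)^3\ne0$ and
\[
G_{s,t}=(X-u)^2\bigl(X^2+2(u-1)X-u\bigr).
\]
It gives a function of type (d) exactly when the last factor is irreducible, that is, when $u^2-u+1$ is a nonsquare. This condition itself excludes $u=0,1$.
\end{proof}

The total in Theorem~\ref{main} follows by adding the three parts, since $|\mathcal C|=\gcd(3,q-1)$.

\begin{rmk}
The map $\nu\mapsto m$ is an involution, so in type (b) we have
\[
\theta=27+\frac{\mu^2(\mu^2-9)^2}{(\mu^2-1)^2}.
\]
This recovers the description in \cite{HPQZ} of the values of $\theta$ on Class III-b.
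\end{rmk}

\section{An Example}\label{secE}

For $q=7$, Class III is represented by $f_{-3,1}$ and the five functions $f_{s,t}$ below, one for each value of $\nu$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\hline
\nu&2&3&4&5&6\\ \hline
m&0&4&3&6&5\\
\text{type}&\text{(d)}&\text{(b)}&\text{(a)}&\text{(a)}&\text{(a)}\\
\theta&6&0&5&2&4\\
(s,t)&(6,6)&(0,1)&(3,4)&(2,1)&(3,1)\\ \hline
\end{array}
\]
For instance, $G_{0,1}=(X^2+2X+3)(X^2+3X+5)$ and $M(3,2)=4$, as Lemma~\ref{dict} predicts.

\end{document}
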